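# The smooth Atiyah–Hirzebruch spectral sequence without the Čech nerve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grady and Sati constructed a spectral sequence that computes the cohomology of a compact manifold, with coefficients in a sheaf of spectra, from a Čech complex. Their proof and the standard alternatives first build a filtered object and then compute its layers and first differential. We instead start from the Čech complex and cut it into exact triangles, just as one cuts a long exact sequence into short ones. The layers and the first differential are then correct by construction. We also show that the resulting spectral sequence agrees with theirs from the second page on.

## 1. The theorem and its known proofs

Let $\mathrm{Cart}$ be the site of Cartesian spaces, smooth maps and open covers. A *smooth spectrum* $\mathcal E$ is a sheaf of spectra on $\mathrm{Cart}$, in the homotopical sense. Its (unreduced) cohomology on a manifold $V$ is $\mathcal E^q(V)=[\Sigma^\infty_+V,\Sigma^q\mathcal E]$. We assume neither homotopy invariance nor any bound on the homotopy groups of $\mathcal E$.

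**Theorem 1.** *Let $\mathcal E$ be a smooth spectrum and $M$ a smooth manifold. Let $\mathcal U=(U_i)$ be an open cover of $M$, with totally ordered index set, such that no point lies in more than $n+1$ members. There is a spectral sequence, natural in $\mathcal E$, with*

$$E_1^{p,q}=\prod_{i_0<\dots<i_p}\mathcal E^q(U_{i_0\dots i_p}),\qquad U_{i_0\dots i_p}=U_{i_0}\cap\dots\cap U_{i_p},$$

*in which $d_1$ is the Čech differential, and*

$$E_2^{p,q}=\check H^p(\mathcal U;\mathcal E^q)\ \Longrightarrow\ \mathcal E^{p+q}(M).$$

*More precisely, there is a filtration $\mathcal E^*(M)=F^0\supseteq\dots\supseteq F^{n+1}=0$ such that $E_r^{p,q}\cong F^p\mathcal E^{p+q}(M)/F^{p+1}\mathcal E^{p+q}(M)$ for all $r>n$.*

For compact $M$ and a finite good cover, this is the main theorem of Grady and Sati [GS, §3.1, "AHSS for general smooth spectra"]. Section 4 also gives the versions in which Čech cochains are indexed by all tuples, and in which Čech cohomology is the colimit over all covers.

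### Known proofs

For homotopy invariant theories the spectral sequence goes back to Atiyah and Hirzebruch [AH]. For sheaves of spectra there are three standard approaches.

1. **Skeleta of the nerve.** Following Segal [Se], one realizes the Čech nerve, filters it by skeleta, and computes the quotients and connecting maps. This is the proof in [GS]. The ordered nerve [DI, §2] makes the filtration finite. That version, or its cubical counterpart [MV, §9.6], is the simplest complete earlier proof I know.

2. **Totalization.** Descent expresses the value of $\mathcal E$ on $M$ as the totalization of a cosimplicial spectrum, to which one applies the Bousfield–Kan spectral sequence [BK, Ch. X], [HA, §1.2.4]. This is short to cite, but the computation of the layers and of $d_1$ is then inside the cited result. Convergence needs a further argument.

3. **Postnikov towers.** The method of Brown and Gersten [BG] filters $\mathcal E$ instead. It starts at $E_2$, with sheaf cohomology, and does not give the assertion about $E_1$ and $d_1$.

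### What is new

The contribution is the proof in Section 3. It uses no geometric realization, totalization or skeleta, and it constructs the spectral sequence entirely in a triangulated homotopy category. The two computations at the centre of approaches 1 and 2 disappear.

| Task | Nerve or totalization | This proof |
|---|---|---|
| Build the filtration | Realize and filter a coherent diagram | Take $n+1$ fibres |
| Identify $E_1$ | Compute the layers | The layers are the input |
| Identify $d_1$ | Compute connecting maps, with signs | The differential is the input |
| Identify the abutment | Contractibility of a simplex, and descent | Acyclicity of a simplex, and descent |

Both ingredients are classical. Step 1 is the resolution used to show that Čech cohomology is a derived functor on presheaves [Ar, Ch. I]. Step 2 is Adams's method of realizing a resolution [Ad], treated abstractly by Christensen [Ch, §§4, 7]. I have not seen them combined to prove this theorem, and both are proved in full below. I do not claim the removal of compactness and goodness as a new result. The proof simply does not use those hypotheses.

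## 2. Conventions

Let $\mathcal T$ be the homotopy category of presheaves of spectra on the category of nonempty smooth manifolds, with *objectwise* equivalences. It is triangulated, and sums and fibres are computed objectwise. For $X\in\mathcal T$, let $\pi X$ be the presheaf of graded groups $V\mapsto\pi_*X(V)$. An exact triangle gives a long exact sequence on $\pi$, and $\pi X=0$ implies $X=0$.

For a presheaf of sets $A$, put $\mathbb S[A]=\Sigma^\infty_+A$. Thus

$$\pi\,\mathbb S[A](V)=\bigoplus_{A(V)}\pi_*\mathbb S .$$

We identify a manifold with the presheaf it represents, so that $\mathbb S[\varnothing]=0$.

Put $\mathcal E^q(X)=[X|_{\mathrm{Cart}},\Sigma^q\mathcal E]$. Since $\mathcal E$ is a sheaf, these maps may be computed in presheaves. The functor $\mathcal E^*$ takes triangles to long exact sequences and sums to products, and $\mathcal E^q(\mathbb S[V])=\mathcal E^q(V)$.

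Call an object of $\mathcal T$ *free* if it is a sum of objects $\mathbb S[V]$ with $V$ a manifold. We use the Yoneda lemma and the sheaf condition in the following forms.

**(Y)** *A map out of a free object is zero if it is zero on $\pi$.*

Indeed, $\varphi\mapsto\varphi_*(\mathrm{id}_V)$ is a bijection $[\mathbb S[V],X]\to\pi_0X(V)$.

**(D)** *Let $R\subseteq M$ be the subpresheaf of maps $V\to M$ whose image lies in some $U_i$. Then $\mathcal E^*(M)\to\mathcal E^*(\mathbb S[R])$ is an isomorphism.*

For Cartesian $M$ this is the definition of a sheaf [HTT, §6.2.2]. The general case follows by writing $M|_{\mathrm{Cart}}$ as the colimit of the Cartesian spaces $V$ over it. Homotopy colimits of presheaves are stable under pullback, so $R\to M$ is, on $\mathrm{Cart}$, the homotopy colimit of the covering sieves $R\times_MV\to V$.

For a good cover, (D) is the descent equivalence from which [GS, §3.1] starts, since the Čech nerve is objectwise equivalent to $R$. See [GM] for a comparison of the usual definitions of a smooth stack.

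## 3. Proof of Theorem 1

Consider the free objects

$$P_p=\bigoplus_{i_0<\dots<i_p}\mathbb S[U_{i_0\dots i_p}]\qquad(p\ge0).$$

They vanish for $p>n$. Define $\partial\colon P_{p+1}\to P_p$ to be the alternating sum of the inclusions obtained by omitting one index. Let $e_0\colon P_0\to K_0:=\mathbb S[R]$ be induced by the inclusions $U_i\to R$. By definition, $(\mathcal E^q(P_\bullet),\partial^*)$ is the Čech complex of the presheaf $\mathcal E^q$.

### Step 1. The sequence $\cdots\to\pi P_1\to\pi P_0\to\pi K_0\to0$ is exact

Evaluate at $V$. The sequence splits as a direct sum over the maps $f\in R(V)$. The summand of $f$ is the augmented chain complex, with coefficients in $\pi_*\mathbb S$, of the simplex with vertex set

$$I_f=\{i: f(V)\subseteq U_i\}.$$

This set is finite and nonempty, so the summand is exact: coning to the least vertex contracts it.

### Step 2. Cut the sequence into triangles

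We construct exact triangles

$$K_{p+1}\xrightarrow{\ k_p\ }P_p\xrightarrow{\ e_p\ }K_p\xrightarrow{\ g_p\ }\Sigma K_{p+1}\qquad\text{with}\qquad k_p\,e_{p+1}=\partial. \tag{1}$$

Suppose we have $e_p\colon P_p\to K_p$ such that

$$\pi P_{p+1}\xrightarrow{\ \partial\ }\pi P_p\xrightarrow{\ e_p\ }\pi K_p\to0\quad\text{is exact.} \tag{2}$$

Step 1 provides this for $p=0$.

Let $k_p\colon K_{p+1}\to P_p$ be the fibre of $e_p$. Since $\pi e_p$ is onto in every degree, $\pi k_p$ is injective, with image $\ker\pi e_p=\operatorname{im}\pi\partial$. By (2) and (Y) we have $e_p\partial=0$. Hence $\partial=k_pe_{p+1}$ for some $e_{p+1}\colon P_{p+1}\to K_{p+1}$.

Because $\pi k_p$ is injective with image $\operatorname{im}\pi\partial$, the map $\pi e_{p+1}$ is onto and has the same kernel as $\pi\partial$. By Step 1, this is (2) for $p+1$, and the induction continues.

For $p>n$ we have $P_p=0$, so (2) gives $K_p=0$.

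### Step 3. Apply $\mathcal E^*$

Extend (1) to $p<0$ by $P_p=0$, $K_p=\Sigma^{-p}K_0$ and $g_p=\mathrm{id}$. The long exact sequences

$$\cdots\to\mathcal E^{q-1}(K_{p+1})\xrightarrow{g^*}\mathcal E^q(K_p)\xrightarrow{e^*}\mathcal E^q(P_p)\xrightarrow{k^*}\mathcal E^q(K_{p+1})\to\cdots$$

form an exact couple with $D^{p,q}=\mathcal E^q(K_p)$ and $E_1^{p,q}=\mathcal E^q(P_p)$. Its first differential is

$$d_1=e_{p+1}^*k_p^*=(k_pe_{p+1})^*=\partial^*,$$

which is the Čech differential. The triangles do not depend on $\mathcal E$, so the spectral sequence is natural in $\mathcal E$.

Convergence is the usual argument for a finite exact couple, which we recall with $q$ suppressed. By (D), $D^0=\mathcal E^*(M)$. Let $F^p$ and $N^p$ be the image and kernel of $(g^*)^p\colon D^p\to D^0$. This map sends $D^{p,q}$ to $\mathcal E^{p+q}(M)$. We have $F^0=\mathcal E^*(M)$ and $F^{n+1}=0$.

As for any exact couple [Mc, §2.2],

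$$E_r=(k^*)^{-1}\big(\operatorname{im}(g^*)^{r-1}\big)\,\big/\,e^*\big(\ker(g^*)^{r-1}\big).$$

Let $0\le p\le n<r$. In column $p$ the numerator is $\ker k^*=e^*D^p$, because $D^{p+r}=0$. The denominator is $e^*N^p$, because $p-r+1\le0$. Therefore

$$E_r^p=e^*D^p/e^*N^p\ \cong\ D^p/(N^p+g^*D^{p+1})\ \cong\ F^p/F^{p+1}. \tag{3}$$

All other columns vanish. This proves Theorem 1. ∎

## 4. Independence of choices and other forms of the theorem

Nothing in this section is needed for Theorem 1. Its purpose is to show that the choices in Step 2 are harmless and that we have constructed the same spectral sequence as [GS].

A *tower* on $X\in\mathcal T$ is a sequence of triangles as in (1), possibly infinite, with $K_0=X$, every $P_p$ free, and every $\pi g_p=0$. Here $\partial$ is defined to be $k_pe_{p+1}$. The sequence $\pi P_\bullet\to\pi X\to0$ is then exact. Step 2 produces a tower, and Step 3 attaches to any tower a spectral sequence and a filtration of $\mathcal E^*(X)$.

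The following is the standard comparison argument for Adams resolutions.

**Proposition 2.** *The filtration, and the spectral sequence from $E_2$ on, are independent of the tower and functorial in $X$. The map on $E_2$ induced by $f\colon X\to X'$ can be computed from any chain map $P_\bullet\to P'_\bullet$ over $f$. If $X$ has a finite tower, then the spectral sequence of every tower on $X$ converges to $\mathcal E^*(X)$, with a finite filtration.*

*Proof.* We extend $f_0=f$ to a map of towers. Given $f_p\colon K_p\to K'_p$, the composite $g'_pf_pe_p$ vanishes by (Y). So $f_pe_p=e'_p\varphi_p$ for some $\varphi_p\colon P_p\to P'_p$. Complete $(\varphi_p,f_p)$ to a map of triangles to obtain $f_{p+1}$. This gives a map of exact couples, and shows that $f^*$ preserves the filtrations.

The $\varphi_p$ form a chain map over $f$. For free $P$, the complex $[P,P'_\bullet]\to[P,X']\to0$ is a product of the exact complexes $\pi_0P'_\bullet(V)\to\pi_0X'(V)\to0$, so it is exact. The usual induction for projective resolutions therefore shows that any two chain maps over $f$ are chain homotopic.

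Hence the map on $E_2$, and so on every later page, depends only on $f$ and respects composition. Taking $f=\mathrm{id}$ in both directions proves independence of the tower.

Finally, for any tower and $r>p$, the isomorphisms in (3) give an embedding

$$F^p/F^{p+1}\cong e^*D^p/e^*N^p\subseteq E_r^p$$

that is natural for maps of towers. For a finite tower it is onto when $r$ is large. By comparison, the same holds for every tower on the same object. ∎

**Corollary 3 (all tuples).** *Theorem 1 also holds with the Čech complex indexed by all tuples $(i_0,\dots,i_p)$, with the last assertion for $r>\max(n,1)$.*

*Proof.* Define $P_p$ using all tuples. Step 1 still holds, because prepending a fixed element of $I_f$ contracts the summand of $f$. Step 2 gives a tower on $\mathbb S[R]$ with $d_1=\partial^*$. By Proposition 2, it has the same filtration and the same pages $E_r$, $r\ge2$, as the finite tower. ∎

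**Corollary 4 (agreement with Grady–Sati).** *From $E_2$ on, the spectral sequence of Theorem 1 is isomorphic to that of the skeletal filtration of the Čech nerve. The two filtrations of $\mathcal E^*(M)$ are equal.*

*Proof.* Let $C$ be the Čech nerve as a simplicial presheaf, with skeleta $X_p$, and put $C/X_{-1}=C_+$. The simplicial set $C(V)$ is the disjoint union, over $f\in R(V)$, of the contractible simplicial sets $[p]\mapsto I_f^{\,p+1}$. Hence $\Sigma^\infty_+C\cong\mathbb S[R]$. The skeletal spectral sequence comes from the triangles with

$$K_p=\Sigma^{-p}\Sigma^\infty(C/X_{p-1}),\qquad P_p=\Sigma^{-p}\Sigma^\infty(X_p/X_{p-1}).$$

We check that these form a tower. The object $P_p$ is free on the $U_{i_0\dots i_p}$ with no two adjacent indices equal. Since the components of $C(V)$ are contractible, $(C/X_{p-1})(V)$ is homotopy equivalent to a complex of dimension at most $p$. On the other hand, $(C/X_p)(V)$ is $p$-connected. The map between them is therefore null, so $\pi g_p=0$. Now apply Proposition 2. ∎

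**Corollary 5 (no choice of cover).** *Put $\check H^p(M;\mathcal E^q)=\operatorname{colim}_{\mathcal U}\check H^p(\mathcal U;\mathcal E^q)$. For a manifold $M$ of dimension $d$ there is a spectral sequence*

$$E_2^{p,q}=\check H^p(M;\mathcal E^q)\ \Longrightarrow\ \mathcal E^{p+q}(M),$$

*whose filtration satisfies $F^{d+1}=0$.*

*Proof.* Since $M$ has covering dimension $d$, the covers satisfying the hypothesis of Theorem 1 with $n=d$ are cofinal. If $\mathcal V$ refines $\mathcal U$, then $R_{\mathcal V}\subseteq R_{\mathcal U}$. By Proposition 2, the spectral sequences of these covers form a directed system from $E_2$ on.

A refinement function gives a chain map of the complexes in Corollary 3 over this inclusion. So the transition maps on $E_2$ are the usual ones in Čech cohomology.

Take the colimit, with $F^p=\bigcup_{\mathcal U}F^p_{\mathcal U}$. Directed colimits are exact, so the result is a spectral sequence. The bound $d$ is uniform, so (3) and the equality $F^{d+1}=0$ pass to the colimit. ∎

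**Fibre bundles.** For a bundle $\rho\colon N\to M$, apply Theorem 1 to the cover $(\rho^{-1}U_i)$ of $N$. This gives

$$\check H^p\big(\mathcal U;\ V\mapsto\mathcal E^q(\rho^{-1}V)\big)\ \Longrightarrow\ \mathcal E^{p+q}(N),$$

which is the fibre bundle version in [GS, §3.1].

**Reduced cohomology.** A base point of $M$ gives a retraction $\ast\to R\to\ast$. By Proposition 2, it splits off $\mathcal E^*(\ast)$ from column $0$ of $E_2$ and from the abutment. What remains is the spectral sequence for reduced cohomology.

## References

- **[Ad]** J. F. Adams, *Lectures on generalised cohomology*, in Lecture Notes in Math. 99, Springer, 1969, 1–138.
- **[AH]** M. F. Atiyah and F. Hirzebruch, *Vector bundles and homogeneous spaces*, Proc. Sympos. Pure Math. 3 (1961), 7–38.
- **[Ar]** M. Artin, *Grothendieck Topologies*, seminar notes, Harvard University, 1962.
- **[BG]** K. S. Brown and S. M. Gersten, *Algebraic K-theory as generalized sheaf cohomology*, in Lecture Notes in Math. 341, Springer, 1973, 266–292.
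- **[BK]** A. K. Bousfield and D. M. Kan, *Homotopy Limits, Completions and Localizations*, Lecture Notes in Math. 304, Springer, 1972.
- **[Ch]** J. D. Christensen, *Ideals in triangulated categories: phantoms, ghosts and skeleta*, Adv. Math. 136 (1998), 284–339; arXiv:math/9807071.
- **[DI]** D. Dugger and D. C. Isaksen, *Hypercovers in topology*, arXiv:math/0111287.
- **[GM]** C. Glass and E. Minichiello, *Hypercovers in differential geometry*, arXiv:2602.11971.
- **[GS]** D. Grady and H. Sati, *Spectral sequences in smooth generalized cohomology*, Algebr. Geom. Topol. 17 (2017); arXiv:1605.03444.
- **[HA]** J. Lurie, *Higher Algebra*, 2017.
- **[HTT]** J. Lurie, *Higher Topos Theory*, Ann. of Math. Stud. 170, Princeton University Press, 2009.
- **[Mc]** J. McCleary, *A User's Guide to Spectral Sequences*, 2nd ed., Cambridge University Press, 2001.
- **[MV]** B. A. Munson and I. Volić, *Cubical Homotopy Theory*, Cambridge University Press, 2015.
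- **[Se]** G. Segal, *Classifying spaces and spectral sequences*, Publ. Math. IHÉS 34 (1968), 105–112.
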